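\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\def\Cb{\mathbb{C}}
\def\Zb{\mathbb{Z}}
\def\Rb{\mathbb{R}}
\def\Pb{\mathbb{P}}
\def\s{\sigma}
\def\La{\Lambda}
\def\vt{\vartheta}
\def\ep{\varepsilon}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cW{\mathcal{W}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{\bf Spin-$\frac12$ XYZ chain of any length and twist:\\ completeness, multiplicities and simple spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spin-$\frac12$ XYZ chain is studied for every number $N$ of sites and for the periodic and the three twisted boundary conditions. Outside an explicit finite set of crossing parameters, we prove that the eigenvalues of the transfer matrix are given exactly by the solutions of one Wronskian equation, and hence by a homogeneous $T$--$Q$ relation. We also determine the number of eigenvectors belonging to each eigenvalue. The homogeneous chain is included. In the Hermitian regimes the transfer matrix has $2^N$ distinct eigenvalues, except for the periodic chain of odd length, where it has $2^{N-1}$ eigenvalues of multiplicity exactly two.
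\end{abstract}

\section{Introduction}

The XYZ chain is the basic integrable spin chain without a conserved magnetization. Baxter solved the periodic chain of even length through the eight-vertex model and the $T$--$Q$ relation \cite{Bax72,Bax73}, and Takhtajan and Faddeev put his solution in algebraic form \cite{TF}. Cao, Cui, Yang, Shi and Wang \cite{Cao} treated odd lengths and the anti-periodic chain by adding an inhomogeneous term to the $T$--$Q$ relation. They left completeness as a conjecture. They also asserted, on symmetry grounds, that the periodic spectrum is non-degenerate for even $N$ and doubly degenerate for odd $N$. Symmetry, however, gives only a lower bound on a degeneracy.

Later work has addressed parts of these questions. For generic inhomogeneities, separation of variables gives the spectrum and its degeneracy for twisted chains and for odd periodic chains \cite{Nic,LNT,NT}. In that setting a homogeneous $T$--$Q$ relation was shown to be complete for twisted chains of even length, and odd length was left open. The method excludes the homogeneous chain and the even periodic chain. Solutions $Q$ with doubled periods, and second solutions containing a term linear in the spectral parameter, appear in \cite{FM,BM}. Recently Jiang, Liu, Miao and Tan \cite{JLMT} conjectured that, for even periodic chains at generic anisotropy, the $T$--$Q$ relation and spin-1 fusion select exactly the physical eigenvalues. Zhong \cite{Zh} wrote Wronskian equations for periodic chains of any length. For generic couplings he counted their solutions with multiplicity and outlined a proof that they reproduce the eigenvalues, deferring the details. Neither paper determines whether different states of the homogeneous chain can share an eigenvalue. For the XXX chain that question was settled by Mukhin, Tarasov and Varchenko \cite{MTV}; see also \cite{CLV}.

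Here we prove the elliptic counterpart of their theorem. The Hamiltonian is
\begin{equation}\label{H}
H=\frac12\sum_{j=1}^N\left(J_x\s^x_j\s^x_{j+1}+J_y\s^y_j\s^y_{j+1}+J_z\s^z_j\s^z_{j+1}\right),\qquad N\ge2,
\end{equation}
with the couplings parameterized as in \cite{Cao},
\begin{equation}
J_x=e^{i\pi\eta}\frac{\s(\eta+\frac\tau2)}{\s(\frac\tau2)},\quad
J_y=e^{i\pi\eta}\frac{\s(\eta+\frac{1+\tau}2)}{\s(\frac{1+\tau}2)},\quad
J_z=\frac{\s(\eta+\frac12)}{\s(\frac12)},
\end{equation}
and the boundary condition
\begin{equation}
\s^a_{N+1}=K_1\s_1^aK_1^{-1},\qquad K\in\{1,\ i\s^x,\ i\s^y,\ i\s^z\}.
\end{equation}
The periodic and anti-periodic chains of \cite{Cao} are $K=1$ and $K=i\s^x$.

The main result is Theorem \ref{main}. Its first part is completeness. For $K=1$ and generic $\eta$ this is the statement outlined in \cite{Zh}. We prove it for all four boundary conditions and for every $\eta$ outside an explicit finite set, so that many roots of unity are covered. The other two parts, which are the principal new content, describe the eigenspaces. They imply the degeneracies asserted in \cite{Cao} in the Hermitian regimes. They also show that these degeneracies can fail for complex inhomogeneities, and how.

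Section 2 fixes the notation. Section 3 introduces the Wronskian equation, states the results and establishes the properties of the Wronskian map. Section 4 treats generic inhomogeneities. Section 5 treats arbitrary ones, including the homogeneous chain, and Section 6 concludes. Two computations are placed in the appendices.

\section{Transfer matrix}

Let $\mathrm{Im}\,\tau>0$, $\Gamma=\Zb+\tau\Zb$ and $\eta\notin\Gamma$. In terms of the Jacobi theta functions with real quasi-period $1$, put $\s(u)=-\theta_1(u|\tau)$ and $\vt_a(u)=\theta_a(u|2\tau)$. Then $\s\propto\vt_1\vt_4$ and
\[
\s(u+1)=-\s(u),\qquad \s(u+\tau)=-e^{-2i\pi(u+\tau/2)}\s(u).
\]
We abbreviate $F^\pm(u)=F(u\pm\frac\eta2)$ and $F^{\pm\pm}(u)=F(u\pm\eta)$. The eight-vertex $R$-matrix is
\[
R(u)=\begin{pmatrix}w_1&&&w_4\\&w_2&w_3&\\&w_3&w_2&\\w_4&&&w_1\end{pmatrix},\qquad
\begin{aligned}
w_1&=\tfrac{\vt_4(u)\vt_1(u+\eta)}{\vt_4(0)\vt_1(\eta)},&w_2&=\tfrac{\vt_1(u)\vt_4(u+\eta)}{\vt_4(0)\vt_1(\eta)},\\
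w_3&=\tfrac{\vt_4(u)\vt_4(u+\eta)}{\vt_4(0)\vt_4(\eta)},&w_4&=\tfrac{\vt_1(u)\vt_1(u+\eta)}{\vt_4(0)\vt_4(\eta)}.
\end{aligned}
\]
It satisfies the Yang--Baxter equation and commutes with $\s^a\otimes\s^a$. Moreover $R(0)$ is the permutation $\mathcal P$, and $R(u)R(-u)=\s(\eta+u)\s(\eta-u)/\s(\eta)^2$. The shifted matrix $L(u)=\s(\eta)R(u-\frac\eta2)$ obeys
\begin{gather}
L(u+1)=-\s^zL(u)\s^z,\qquad L(u+\tau)=-e^{-2i\pi(u+\tau/2)}\s^xL(u)\s^x,\label{Lper}\\
\adj_0L_{0j}(u)=-L_{0j}(-u).\label{cross}
\end{gather}
In \eqref{Lper} the Pauli matrices may act in either factor. In \eqref{cross}, $\adj X=\tr X-X=\s^yX^t\s^y$ is taken in the auxiliary space $0$.

For inhomogeneities with $\sum_j\theta_j=0$ define
\begin{equation}
T(u)=\tr_0K_0L_{0N}(u-\theta_N)\cdots L_{01}(u-\theta_1),\qquad f(u)=\prod_{j=1}^N\s(u-\theta_j).
\end{equation}
The operators $T(u)$ commute with each other. An \emph{eigenvalue} means a joint eigenvalue $\La(u)$ of this family. At $\theta_j=0$ the corresponding energy of \eqref{H} is \cite{Cao,NT}
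\begin{equation}
E=\frac{\s(\eta)}{\s'(0)}\left\{\frac{\La'(\eta/2)}{\La(\eta/2)}-\frac N2\,\frac{\s'(\eta)}{\s(\eta)}\right\}.
\end{equation}

Define signs by $\s^zK\s^z=\ep_1K$ and $\s^xK\s^x=\ep_2K$, and put
\[
e(u)=e^{-i\pi N(u+\tau/2)},\qquad \omega=\tfrac14(1-\ep_2)+\tfrac14(1-\ep_1)\tau .
\]
Let $\Theta_K$ be the $N$-dimensional space of entire functions with
\[
F(u+1)=\ep_1(-1)^NF(u),\qquad F(u+\tau)=\ep_2(-1)^Ne(u)^2F(u),
\]
and write $\Theta$ for the case $K=1$. A nonzero element of $\Theta_K$ has $N$ zeros modulo $\Gamma$, with sum congruent to $\omega$. We have $f\in\Theta$, and by \eqref{Lper} the entries of $T(u)$ lie in $\Theta_K$. With $\det K=1$, the operator identities of \cite{Cao} and \cite[Prop.~2.1]{NT} read
\begin{gather}
T(\theta_j+\tfrac\eta2)\,T(\theta_j-\tfrac\eta2)=f(\theta_j+\eta)f(\theta_j-\eta),\qquad j=1,\dots,N,\label{quad}\\
\prod_jT(\theta_j+\tfrac\eta2)=K^{\otimes N}\prod_jf(\theta_j+\eta).\label{prod}
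\end{gather}

Let $U^a=(\s^a)^{\otimes N}$. We work in the following invariant subspaces $V_s$, called \emph{sectors}.
\begin{itemize}
\item For $K\ne1$, the two eigenspaces of $K^{\otimes N}$, each of dimension $2^{N-1}$.
\item For $K=1$ and odd $N$, the single space $U^z=1$, of dimension $2^{N-1}$. The operator $U^x$ maps it onto the space $U^z=-1$ and commutes with $T(u)$.
\item For $K=1$ and even $N$, the four spaces $(U^z,U^x)=(s_1,s_2)$, each of dimension $2^{N-2}$.
\end{itemize}

We call $\eta$ \emph{non-degenerate} if
\begin{equation}\label{ND}
\tfrac12(N-2M)\eta\notin\omega+\Gamma\qquad\text{for all integers }0\le M<N/2 .
\end{equation}
This excludes finitely many points modulo $\Gamma$. For $K=1$ and $K=i\s^x$ they are among the degenerate values singled out in \cite{Cao}. \emph{Condition \eqref{ND} is assumed throughout, except in Corollary \ref{all}.}

A nonzero element of $\Theta$ is \emph{admissible} if no two of its zeros differ by $\eta$. The inhomogeneities are admissible if $f$ is admissible and if any two $\theta_j$ that are congruent modulo $\Gamma$ are equal. By \eqref{Lper}, the last requirement only fixes representatives. The homogeneous point $\theta=0$ is admissible.

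For admissible $\theta$ put
\[
S_j(\theta)=\frac{\s(\eta)}{\s(\theta_{j+1}-\theta_j+\eta)}\,R_{j,j+1}(\theta_{j+1}-\theta_j)\,\mathcal P_{j,j+1}.
\]
By unitarity and the Yang--Baxter equation, these matrices generate invertible matrices $S_w(\theta)$, one for each permutation $w$. They are holomorphic in $\theta$, preserve the sectors, and satisfy
\begin{equation}\label{cocycle}
T(u;\theta)S_w(\theta)=S_w(\theta)T(u;\theta^w),\qquad S_{ww'}(\theta)=S_w(\theta)S_{w'}(\theta^w).
\end{equation}
Note that $S_j=1$ when $\theta_j=\theta_{j+1}$.

Every nonzero $f\in\Theta$ can be written as $c\prod_j\s(u-\theta_j)$ with $\sum_j\theta_j=0$, and we put $T_f(u)=c\,T(u;\theta)$. If $f$ is admissible with simple zeros, the restriction of $T_f$ to each sector depends, up to conjugation, only on $f$. For permutations of the $\theta_j$ this is \eqref{cocycle}. Shifts of the $\theta_j$ by periods with total sum zero conjugate $T/f$, by \eqref{Lper}, with a product of Pauli matrices that commutes with all $U^a$.

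\section{The Wronskian equation and the $T$--$Q$ relation}

For a function $q:\Cb\to\Cb^2$ and a matrix $C$ with $\det C=1$, define
\begin{equation}
W_q=\det(Cq^+,q^-),\qquad \La_q=\det(C^2q^{++},q^{--}).
\end{equation}
Cramer's rule and the Pl\"ucker identity for the vectors $C^kq(u+k\eta)$ give, for any $q$,
\begin{gather}
\La_q\,q=W_q^+\,C^{-1}q^{--}+W_q^-\,Cq^{++},\label{TQ}\\
\La_q^+\La_q^--W_q^{++}W_q^{--}=W_q\,\det\big(C^3q(u+\tfrac{3\eta}2),\,q(u-\tfrac{3\eta}2)\big).\label{Pl}
\end{gather}
We shall solve the equation
\begin{equation}\label{Wr}
W_q=f
\end{equation}
in entire functions with
\begin{equation}\label{mono}
q(u+1)=Aq(u),\qquad q(u+\tau)=e(u)Bq(u).
\end{equation}
The matrices below satisfy $CA=\ep_1AC$, $CB=\ep_2BC$, $\det A=\ep_1(-1)^N$ and $\det B=\ep_2(-1)^N$. These relations imply $W_q\in\Theta$ and $\La_q\in\Theta_K$.

\subsection{Twisted chains and odd periodic chains}

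We call these cases \emph{type I}. For each of them there are two triples $(A,B,C)$, distinguished by a sign:
\[
\begin{array}{c|ccc}
&A&B&C\\\hline
N\text{ odd, any }K&\sqrt{\ep_1}\,\s^z&\sqrt{\ep_2}\,\s^x&\pm K\\
N\text{ even, }K=i\s^x&\s^z&\pm1&i\s^y\\
N\text{ even, }K=i\s^y&\s^z&\pm\s^z&i\s^y\\
N\text{ even, }K=i\s^z&\pm1&\s^z&i\s^y
\end{array}
\]
Here $\sqrt1=1$ and $\sqrt{-1}=i$. Each triple acts irreducibly on $\Cb^2$, and the two triples in a row are not conjugate.

The solutions of \eqref{mono} form a space of dimension $N$. For odd $N$ the first component is an arbitrary theta function of order $N$, with fixed multipliers, for the lattice $\Zb+2\tau\Zb$, and it determines the second. For even $N$ the components are independent theta functions of order $N/2$ for $\Gamma$. For each triple let $Y$ be the set of nonzero solutions modulo $q\to-q$. It is a connected complex manifold of dimension $N$.

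\subsection{Even periodic chains}

We call this case \emph{type II} and write $N=2n$. Condition \eqref{ND} now says that $k\eta\notin\Gamma$ for $1\le k\le n$. Let $\cH_s$ be the $n$-dimensional space of entire functions with $Q(u+1)=s_1Q(u)$ and $Q(u+\tau)=s_2e(u)Q(u)$. As in \cite{BM,Zh}, take $C=1$ and
\begin{equation}\label{PQ}
q=\binom PQ,\qquad P=p+\alpha Q'+\beta uQ,\qquad p,Q\in\cH_s,\quad Q\neq0,\quad \alpha,\beta\in\Cb .
\end{equation}
Then \eqref{mono} holds with
\[
A=s_1\begin{pmatrix}1&\beta\\0&1\end{pmatrix},\qquad B=s_2\begin{pmatrix}1&\beta\tau-i\pi N\alpha\\0&1\end{pmatrix}.
\]
Equivalently, $P$ is entire and $P/Q$ changes by a constant under each period.

We identify $(P,Q)$ with $(\lambda^{-1}P+\mu Q,\lambda Q)$, which changes neither $W_q$ nor $\La_q$. The classes form the total space of the vector bundle
\begin{equation}\label{E}
\cE=\cO(-2)^{\oplus2}\oplus\big(\cO(-1)\otimes(\cH_s/\cO(-1))\big)
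\end{equation}
over $\Pb(\cH_s)=\Pb^{n-1}$. Let $Y$ be the complement of the zero section. It is again a connected manifold of dimension $N$. The points of
\[
Z=\{\alpha=\beta=0\}\subset Y
\]
are called \emph{exceptional}. At these points both $P$ and $Q$ belong to $\cH_s$. In type I we put $Z=\emptyset$.

\subsection{The spectrum}

We attach one manifold $Y$ to each sector. In type II it is the one with the same label $s$. For the odd periodic chain it is the one with $C=1$. For $K\neq1$ the two sectors correspond to the two triples, in the order selected by \eqref{prod}.

\begin{Theorem}\label{main}
Let $\eta$ be non-degenerate, $\theta$ admissible, and $V_s$ a sector with manifold $Y$.
\begin{enumerate}
\item[(i)] The eigenvalues of $T(u)$ on $V_s$ are exactly the functions $\La_y$ with $y\in Y$ and $W_y=f$. Different sectors have no eigenvalue in common.
\item[(ii)] A solution $y\notin Z$ is isolated, and no other solution has the same eigenvalue. The generalized eigenspace of $\La_y$ in $V_s$ is isomorphic to the local algebra $\cO_{Y,y}/(W-f)$, with $T(u)$ acting as multiplication by $\La(u)$. Its dimension is therefore the multiplicity of $y$. It contains exactly one eigenvector up to scale.
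\item[(iii)] If a solution $y$ lies in $Z$, the solutions with eigenvalue $\La_y$ form a projective line. The eigenspace has dimension exactly two, and the generalized eigenspace has dimension at least four.
\end{enumerate}
\end{Theorem}

Here $(W-f)$ is the ideal generated by the $N$ coordinates of $W-f$ in a basis of $\Theta$. The multiplicity of $y$ is the dimension of the quotient.

\begin{Corollary}\label{simple}
Let $\theta=0$ and $\tau\in i\Rb$, and let $\eta\in\Rb$ or $\eta\in\Zb+i\Rb$ be non-degenerate. Then \eqref{Wr} has exactly $\dim V_s$ solutions in $Y$, all simple and none exceptional. The transfer matrix has $2^N$ distinct eigenvalues, unless $K=1$ and $N$ is odd. In that case it has $2^{N-1}$ distinct eigenvalues, each of multiplicity two. The same holds for any non-degenerate $\eta$ and admissible $\theta$ at which the family $T(u)$ is diagonalizable.
\end{Corollary}

For example, every real $\eta\notin\Zb$ is non-degenerate for the anti-periodic chain, for all $N$. The values $\eta=\frac12$ and $\eta=\frac13$ are non-degenerate for all odd periodic chains. Some restriction on $\eta$ is needed, because large degeneracies do occur at roots of unity \cite{Deg}.

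\begin{Corollary}\label{fusion}
In type II, under the hypotheses of Theorem \ref{main}, an entire function $\La$ is an eigenvalue on $V_s$ if and only if
\begin{equation}\label{TQs}
\La Q=f^+Q^{--}+f^-Q^{++}
\end{equation}
for some nonzero $Q\in\cH_s$, and
\begin{equation}\label{fus}
\La^{(2)}=(\La^+\La^--f^{++}f^{--})/f\quad\text{is entire.}
\end{equation}
\end{Corollary}

At $\theta=0$ this is the conjecture of \cite{JLMT}, with ``generic'' replaced by \eqref{ND}.

In type I, projecting \eqref{TQ} on a left eigenvector of $C$ with eigenvalue $c\in\{1,\pm i\}$ gives the scalar relation
\begin{equation}
\La Q=c^{-1}f^+Q^{--}+c\,f^-Q^{++}.
\end{equation}
The function $Q$ has $N$ zeros modulo a sublattice of index two in $\Gamma$. This sublattice is $\Zb+2\tau\Zb$ for the odd periodic chain and $2\Zb+\tau\Zb$ for the anti-periodic chain. Thus the inhomogeneous term of \cite{Cao} can always be dispensed with.

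Exceptional solutions do exist. Take $N=4$ and $\theta=(0,\frac12,\frac\tau2,-\frac{1+\tau}2)$. The space $\cH_{++}$ is two-dimensional and consists of even functions, so the Wronskian of a basis is odd. The odd elements of $\Theta$ are the multiples of $\s(2u)\propto f$, so a suitably normalized basis solves \eqref{Wr}. By (iii), the whole four-dimensional sector is one generalized eigenspace with two eigenvectors.

\subsection{Properties of the Wronskian map}

Write $\pi(y)=W_y$.

\begin{Lemma}\label{proper}
The map $\pi$ sends $Y$ to $\Theta\setminus\{0\}$. It is proper, of degree $2^{N-1}$ in type I and $2^{N-2}$ in type II.
\end{Lemma}

\begin{proof}
\emph{Type I.} Suppose $q\ne0$ and $W_q=0$. Write $q=q_0\prod_{i=1}^M\s(u-z_i)$, where $q_0$ vanishes nowhere. Then
\[
q_0(u+1)=\pm Aq_0(u),\qquad q_0(u+\tau)=\mathrm{const}\cdot e^{-i\pi(N-2M)u}Bq_0(u).
\]
We have $N\ge2M$, since otherwise $q_0$ would be bounded and would decay as $|\mathrm{Im}\,u|\to\infty$. The equation $W_q=0$ gives $Cq_0(u+\eta)=h(u)q_0(u)$ with $h$ entire and without zeros, and
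\[
h(u+1)=\ep_1h(u),\qquad h(u+\tau)=\ep_2e^{-i\pi(N-2M)\eta}h(u).
\]
Hence $h'/h$ is constant, and $h\propto e^{i\pi lu}$ with $(-1)^l=\ep_1$. The second relation becomes $\frac12(N-2M)\eta\in\omega+\Gamma$. For $M<N/2$ this contradicts \eqref{ND}. For $M=N/2$ it would require even $N$ and $\omega=0$, which is not of type I. So $q\mapsto W_q$ is given by $N$ quadratic forms on $\Cb^N$ with no common nontrivial zero. It is proper of degree $2^N$, and we have divided by $\pm1$.

\emph{Type II.} If $W_q=0$, then $F=P/Q$ is $\eta$-periodic. It has at most $n$ poles modulo $\Gamma$, while $\eta$ has order greater than $n$ in $\Cb/\Gamma$. So $F$ is entire, the elliptic function $F'$ is constant, and $\eta$-periodicity makes $F$ constant. Since $W$ is linear on the fibres of $\cE$, it embeds $\cE$ as a subbundle of $\Pb^{n-1}\times\Theta$. Thus $\pi$ is proper. Its degree is the number of zeros of a generic constant section of $\Theta/\cE$, namely $c_{n-1}(\Theta/\cE)$. By \eqref{E}, $c(\cE)=(1-2x)(1-x)^n$, where $x$ is the hyperplane class. The coefficient of $x^{n-1}$ in $1/c(\cE)$ is
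\[
\sum_{k=0}^{n-1}\binom{n-1+k}{k}2^{n-1-k}=4^{n-1}.\qedhere
\]
\end{proof}

For $K=1$ these degrees agree with the count in \cite{Zh}.

Put $\rho(u)=\exp\big(\pi N(\mathrm{Im}\,u)^2/(2\,\mathrm{Im}\,\tau)\big)$, so that $\rho(u+\tau)=|e(u)|\rho(u)$. Call an entire function \emph{tempered} if it is bounded by $\rho(u)$ times a polynomial in $|u|$. All the functions $q$ above are tempered.

\begin{Lemma}\label{rigid}
Let $q$ represent a point of $Y$, with $W=W_q$ admissible, and let $\La=\La_q$. Suppose that $r:\Cb\to\Cb^2$ is tempered, $\tilde C$ is unitary, and
\[
\La r=W^+\tilde C^{-1}r^{--}+W^-\tilde Cr^{++}.
\]
Then $r=Gq$ for a constant matrix $G$ with $\tilde CG=GC$.
\end{Lemma}

\begin{proof}
Consider the matrices $\Phi=(Cq^+,q^-)$ and $\tilde\Phi=(\tilde Cr^+,r^-)$. Relation \eqref{TQ} says that
\[
C\Phi^{++}=\Phi\begin{pmatrix}\La^+/W&1\\-W^{++}/W&0\end{pmatrix},
\]
and the same holds for $\tilde C,\tilde\Phi$. So $G=\tilde\Phi\Phi^{-1}$ satisfies $G^{++}=\tilde C^{-1}GC$, and its set of poles is invariant under the shift by $\eta$. The poles are zeros of $\det\Phi=W$. By admissibility there are none.

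The entries of $\tilde\Phi\adj\Phi$ are bounded by a polynomial times $\rho^+\rho^-=\mathrm{const}\cdot\rho^2$, and $|W|/\rho^2$ is $\Gamma$-periodic. Hence $G$ is polynomially bounded outside small discs around the zeros of $W$, and then everywhere by the maximum principle. So $G$ is a polynomial. Its norm is $\eta$-periodic, so it is constant.
\end{proof}

\begin{Lemma}\label{embed}
Consider $\iota=(W,\La):Y\to\Theta\times\Theta_K$ at points where $W$ is admissible. The different manifolds $Y$ belonging to given $N$ and $K$ have disjoint images. If $y\notin Z$, then $\iota$ is an immersion at $y$ and $\iota^{-1}\iota(y)=\{y\}$. If $y=[q]\in Z$, then $\iota^{-1}\iota(y)=\{[Gq]:G\in SL_2\}\cong\Pb^1$.
\end{Lemma}

\begin{proof}
The components of $q$ are linearly independent. Otherwise $W$ would be a multiple of $g^+g^-$ for a scalar function $g$, and would not be admissible.

If $\tilde q$ has the same image as $q$, Lemma \ref{rigid} gives $\tilde q=Gq$. Comparing Wronskians gives $\det G=1$, and by \eqref{mono} $G$ conjugates $(A,B,C)$ to $(\tilde A,\tilde B,\tilde C)$. In type I the triples must then coincide, and $G=\pm1$ by irreducibility. In type II the signs $s$ must coincide. If $y\notin Z$, one of $A,B$ is not scalar. This forces $G$ to be upper triangular, so $[\tilde q]=[q]$. If $y\in Z$, every $G$ is allowed.

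Now let $\delta q$ be a tangent vector with $\delta W=\delta\La=0$. Linearizing \eqref{TQ} shows that Lemma \ref{rigid} applies to $r=\delta q$. So $\delta q=Gq$, and $\delta W=(\tr G)W$ gives $\tr G=0$. In type I, $G$ commutes with $A,B,C$ and therefore vanishes. In type II, $[G,A]=\delta A$ and $[G,B]=\delta B$ are strictly upper triangular. For $y\notin Z$ this makes $G$ upper triangular, so $\delta q$ is zero as a tangent vector to $Y$.
\end{proof}

\section{Results for generic inhomogeneities}

Call $f\in\Theta\setminus\{0\}$ \emph{generic} if it is admissible, has simple zeros, and is a regular value of $\pi$ for every $Y$. By properness, the non-generic $f$ form a proper analytic subset. No exceptional point lies over a generic $f$.

We need two facts, which are proved in the appendices. The first is a form of Baxter's construction \cite{Bax73}.

\begin{Lemma}\label{baxter}
Let $K=1$. For even $N$, each sector has an eigenvalue that satisfies \eqref{TQs} with a nonzero $Q\in\cH_s$. For odd $N$, some eigenvalue satisfies \eqref{TQs} with a nonzero tempered $Q$.
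\end{Lemma}

\begin{Lemma}\label{second}
In type II, let $f$ be admissible. Suppose that an entire $\La$ and a nonzero $Q\in\cH_s$ satisfy \eqref{TQs} and \eqref{fus}. Then there is a $P$ of the form \eqref{PQ} with $W_q=f$ and $\La_q=\La$.
\end{Lemma}

A related equivalence for generic $\eta$ is given in \cite{JLMT}. The continuation argument in the next proof is the one outlined in \cite{Zh} for type II.

\begin{Proposition}\label{generic}
For generic $f$, the eigenvalues of $T_f$ on $V_s$ are the $\dim V_s$ distinct functions $\La_y$, $y\in\pi^{-1}(f)$.
\end{Proposition}

\begin{proof}
We first show that for every generic $f$, some eigenvalue on $V_s$ comes from a solution of \eqref{Wr}. In type II take the eigenvalue of Lemma \ref{baxter}. It satisfies \eqref{fus} by \eqref{quad}, so Lemma \ref{second} applies.

In type I, regard \eqref{quad} as $N$ quadratic equations for $\La\in\Theta_K$. A solution at infinity would be a nonzero $\La$ vanishing at one of the points $\theta_j\pm\frac\eta2$ for each $j$. These $N$ points are incongruent, so they are all the zeros of $\La$. Their sum gives $\frac12(N-2M)\eta\in\omega+\Gamma$ for some $0\le M\le N$, which is impossible as in Lemma \ref{proper}. By B\'ezout's theorem there are at most $2^N$ solutions. By \eqref{Pl} and Lemmas \ref{proper} and \ref{embed}, the two triples provide $2^N$ distinct solutions. So every eigenvalue comes from one of the two triples.

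Let $Y^{\rm gen}\subset Y$ be the preimage of the generic $f$. It is connected, being the complement of a proper analytic subset. The points $y$ at which $\La_y$ is an eigenvalue of $T_{W_y}$ on $V_s$ are cut out by
\[
\det\nolimits_{V_s}\big(\La_y(u)-T_{W_y}(u)\big)=0\quad\text{for all }u .
\]
By Section 2 these equations are well defined and holomorphic on $Y^{\rm gen}$. If they define a proper subset, its image under $\pi$ has measure zero. By the first step they therefore hold on all of $Y^{\rm gen}$: in type II for the manifold labelled $s$, and in type I for at least one triple. Lemmas \ref{proper} and \ref{embed} then supply $\dim V_s$ distinct eigenvalues, which is the whole spectrum on $V_s$.

It remains to identify the triple in type I. For $K\ne1$ the two sectors have different eigenvalues by \eqref{prod}, so they use different triples. For $K=1$, suppose the triple with $C=-1$ were used. Apply Lemma \ref{rigid} with $\tilde C=1$ and $r=(Q,0)^t$, where $Q$ comes from Lemma \ref{baxter}. It gives $G=-G$, so $Q=0$, a contradiction.
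\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and Corollary \ref{fusion}]
Joint eigenvalues of commuting matrices vary continuously. An eigenvalue at $f$ is therefore a limit of functions $\La_{y_k}$ with $W_{y_k}\to f$ generic. By properness a subsequence of the $y_k$ converges to a solution of \eqref{Wr}. Conversely, every solution is a limit of points of $Y^{\rm gen}$, so it gives an eigenvalue. Different sectors share no eigenvalue by Lemma \ref{embed}. Corollary \ref{fusion} follows from (i), \eqref{TQ}, \eqref{Pl} and Lemma \ref{second}.
\end{proof}

\section{Results for arbitrary inhomogeneities}

A limit argument cannot count eigenvectors, since eigenvalues may collide in the limit. We shall instead regard the space of states as a module over the functions on $Y$. The idea of symmetrizing in the inhomogeneities, and of comparing with a smooth space of Wronskian data, comes from the rational case \cite{MTV,CLV}. The standard facts from commutative algebra and analytic geometry that we use can be found in \cite{Mat,BS,OSS}.

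\subsection{The symmetrized transfer matrix}

Fix admissible inhomogeneities $\theta^0$, with corresponding function $f_0$.

\begin{Lemma}\label{sym}
On a neighbourhood $\Delta$ of $f_0$ in $\Theta$ there is a family $\hat T_f(u)$ of operators on $V_s$, holomorphic in $f$, such that $\hat T_f$ is conjugate to $T_f$ for each $f$. In type II there is also an invertible holomorphic matrix $J_f$ with $J_f\hat T_f(u)=\hat T_f(u)^tJ_f$.
\end{Lemma}

\begin{proof}
By \eqref{cocycle} we may assume that equal $\theta^0_j$ are adjacent. The stabilizer $\mathfrak S$ of $\theta^0$ is then generated by adjacent transpositions, so $S_w(\theta^0)=1$ for $w\in\mathfrak S$. Put
\[
D(\theta)=\frac1{|\mathfrak S|}\sum_{w\in\mathfrak S}S_w(\theta).
\]
Then $D(\theta^0)=1$, and $S_w(\theta)D(\theta^w)=D(\theta)$ for $w\in\mathfrak S$. Hence $\hat T=c\,D^{-1}T(u;\theta)D$ is holomorphic near $\theta^0$ and $\mathfrak S$-invariant. It is thus a holomorphic function of $c$ and of the elementary symmetric functions of each cluster of $\theta_j$. These are holomorphic functions of $f=c\prod_j\s(u-\theta_j)$.

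For $K=1$, since $L$ is a symmetric matrix, $T(u;\theta)^t$ is the transfer matrix with the sites in reverse order. Reflecting the chain and using \eqref{cocycle}, we get an invertible intertwiner from $\hat T$ to $\hat T^t$ that is holomorphic in $\theta$. Its average over $\mathfrak S$ is still an intertwiner and has the same value at $\theta^0$. This average is $J_f$.
\end{proof}

Choose a basis $b_k$ of $\Theta_K$ and write
\[
\hat T_f(u)=\sum_kt_k(f)b_k(u),\qquad \La_y(u)=\sum_k\lambda_k(y)b_k(u).
\]
Fix an eigenvalue $\La_0=\sum_k\lambda^0_kb_k$ at $f_0$. After shrinking $\Delta$, a Riesz projection of a generic combination of the $t_k$ defines an invariant holomorphic subbundle $\cW\subset\Delta\times V_s$. Its fibre at $f_0$ is the generalized eigenspace of $\La_0$, and its fibre at $f$ carries the eigenvalues close to $\La_0$. In type II, $J_f$ gives an isomorphism $\cW\cong\cW^*$ that intertwines $t_k$ with its transpose. We use the same letter for $\cW$ and its sheaf of sections, and write $\cW_0$ for the stalk at $f_0$.

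\subsection{Non-exceptional solutions}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\La_0=\La_y$ with $y\notin Z$. By Lemma \ref{embed}, $y$ is the only solution with this eigenvalue. Since the spectrum is finite, $y$ is isolated.

Let $\mathcal S$ be the ring of holomorphic germs on $\Theta\times\Theta_K$ at $(f_0,\La_0)$. The commuting matrices $t_k-\lambda_k^0$ are nilpotent on the fibre of $\cW$ at $f_0$. So $\mathcal S$ acts on $\cW_0$ by the substitution $\lambda_k\to t_k$. Since $\iota$ is an immersion at $y$, the map $\iota^*:\mathcal S\to\cO_{Y,y}$ is onto.

Let $\varphi\in\ker\iota^*$, and let $f$ be generic and close to $f_0$. By Proposition \ref{generic}, the fibre of $\cW$ at $f$ has a basis of eigenvectors, with eigenvalues $\La_{y'}$ for $y'\in\pi^{-1}(f)$. Properness and $\iota^{-1}\iota(y)=\{y\}$ show that the points $y'$ which occur are exactly those close to $y$. So $\varphi$ acts as zero on these fibres, and by continuity on $\cW_0$. Thus $\cW_0$ is a finitely generated module over $\cO_{Y,y}$, a regular local ring of dimension $N$.

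Because $\cW$ is a vector bundle, the $N$ coordinates of $f-f_0$ form a regular sequence on $\cW_0$. So this module has depth $N$. By the Auslander--Buchsbaum formula, a finitely generated module of maximal depth over a regular local ring is free. Hence $\cW_0\cong\cO_{Y,y}^{\oplus m}$ for some $m$. The rank of $\cW$ is the number of points $y'$ above. This number is the local degree of $\pi$ at $y$, which equals $\dim\cO_{Y,y}/(W-f_0)$. Therefore $m=1$, and the fibre of $\cW$ at $f_0$ is $\cO_{Y,y}/(W-f_0)$.

The maximal ideal of this algebra is generated by the $\lambda_k-\lambda_k^0$, so its socle is the space of eigenvectors. The algebra is a zero-dimensional complete intersection. It is therefore Gorenstein, which means that its socle is one-dimensional.
\end{proof}

\subsection{Exceptional solutions}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $\La_0=\La_{q_0}$ with $[q_0]\in Z$, so that $q_0\in\cH_s^{\oplus2}$. Let $\ell\cong\Pb^1$ be the fibre of $\iota$ described in Lemma \ref{embed}.

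\emph{Step 1: the neighbourhood of $\ell$.} The group $SL_2$ acts freely and properly on pairs of independent elements of $\cH_s$. Choose a small slice $\Sigma\subset\cH_s^{\oplus2}$ through $q_0$, transversal to the orbit. It has dimension $N-3$. For a line $z\subset\Cb^2$, let $\mathfrak n_z\subset\mathfrak{sl}_2$ be the line of nilpotent matrices with image in $z$. These lines form the bundle $\cO(-2)$ over $\Pb^1$. For $\mathbf p\in\Sigma$ and $X_1,X_2\in\mathfrak n_z$ consider
\begin{equation}\label{chart}
q=\mathbf p+X_1\mathbf p'+uX_2\mathbf p .
\end{equation}
An element of $SL_2$ that moves $z$ to the first coordinate axis brings $q$ to the form \eqref{PQ}. It is unique up to the identification that defines $Y$. This identifies a neighbourhood of $\ell$ in $Y$ with a neighbourhood of $\{q_0\}\times\Pb^1$ in $\Sigma\times\cO(-2)^{\oplus2}$. The conormal bundle of $\ell$ and the canonical bundle $\Omega$ of $Y$ therefore satisfy
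\begin{equation}\label{normal}
\cN\cong\cO(2)^{\oplus2}\oplus\cO^{\oplus(N-3)},\qquad\deg\Omega|_\ell=-2+4=2 .
\end{equation}

We claim that the differentials of the coordinates of $W-f_0$ and $\La-\La_0$ span $H^0(\ell,\cN)$. This space is the dual of $T_{q_0}\Sigma\oplus\mathfrak{sl}_2^{\oplus2}$. For each $u$, formula \eqref{chart} extends $W(u)$ and $\La(u)$ to functions on $\Sigma\times\mathfrak{sl}_2^{\oplus 2}$. So it suffices to show that a vector $(\delta\mathbf p,X_1,X_2)$ with $\delta W=\delta\La=0$ is zero.

Identity \eqref{TQ} holds for arbitrary $q$. Its linearization and Lemma \ref{rigid} give
\[
\delta\mathbf p+X_1q_0'+uX_2q_0=Gq_0,\qquad\tr G=0 .
\]
Shifting $u$ by $1$ gives $X_2q_0=0$, and shifting it by $\tau$ then gives $X_1q_0=0$. Hence $X_1=X_2=0$. Finally $\delta\mathbf p=Gq_0$ is tangent both to the orbit and to the slice, so it vanishes. The claim is proved.

\emph{Step 2: $\cW$ is the direct image of a line bundle of degree one.} The line $\ell$ is a connected component of $\pi^{-1}(f_0)$. Take for $\Delta$ a small ball, and let $Y'$ be the component of $\pi^{-1}(\Delta)$ containing $\ell$. From now on $\pi$ denotes the proper map $Y'\to\Delta$, whose fibre over $f_0$ is $\ell$. The eigenvalues on the fibre of $\cW$ at $f$ are the $\La_y$ with $y\in Y'$ over $f$.

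The set $Z$ has dimension $N-2$ and is fibred by lines that $\pi$ contracts. So $\pi(Z\cap Y')$ has codimension at least three. Let $\Delta^\circ$ be its complement, and $Y^\circ=\pi^{-1}(\Delta^\circ)$. Outside $Z$ the fibres of $\pi$ are discrete. Hence $Y'\setminus Y^\circ$ has codimension at least two, and $Y^\circ\to\Delta^\circ$ is finite and flat.

Consider the coherent sheaf $\pi^*\cW/\sum_k(t_k-\lambda_k)\pi^*\cW$ on $Y'$. Apply the proof of (ii) at the points of $\Delta^\circ$. It shows that this sheaf is a line bundle on $Y^\circ$, with direct image $\cW|_{\Delta^\circ}$. Let $\cM$ be its double dual. A reflexive sheaf of rank one on a manifold is invertible, so $\cM$ is a line bundle on $Y'$. Hartogs' theorem, on $\Delta$ and on $Y'$, extends the isomorphism to
\[
\cW\cong\pi_*\cM\quad\text{on }\Delta ,
\]
with $t_k$ acting as multiplication by $\lambda_k$.

Over $\Delta^\circ$, duality for a finite flat map of manifolds gives $\cW^*\cong\pi_*(\cM^{-1}\otimes\Omega)$. There the algebra $\pi_*\cO$ is generated by the $\lambda_k$, by Lemma \ref{embed}. So the isomorphism $\cW\cong\cW^*$ is $\pi_*\cO$-linear. It follows that $\cM^{\otimes2}\cong\Omega$ on $Y^\circ$, and then on $Y'$ by Hartogs' theorem. By \eqref{normal},
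\[
\cM|_\ell\cong\cO(1).
\]

\emph{Step 3: counting eigenvectors.} Let $\mathcal I$ be the ideal sheaf of $\ell$ and $\mathfrak m$ the maximal ideal at $f_0$. Let $\widehat\cW$ be the $\mathfrak m$-adic completion of $\cW_0$. Grauert's comparison theorem (the theorem on formal functions) gives
\[
\widehat\cW=\varprojlim H^0(\cM/\mathfrak m^k\cM)=\varprojlim H^0(\cM/\mathcal I^k\cM).
\]
Let $\cF^k$ be the kernel of $\widehat\cW\to H^0(\cM/\mathcal I^k\cM)$. The bundle $\mathcal I^k\cM/\mathcal I^{k+1}\cM=\mathrm{Sym}^k\cN\otimes\cO(1)$ is a sum of line bundles of positive degree on $\Pb^1$. It has no $H^1$, and hence
\[
\cF^k/\cF^{k+1}=H^0\big(\ell,\mathrm{Sym}^k\cN\otimes\cO(1)\big).
\]
Also $\bigcap_k\cF^k=0$. By Chevalley's lemma on decreasing filtrations of complete modules, $\cF^k\subset\mathfrak m\widehat\cW$ for large $k$.

Let $\mathfrak a$ be the ideal generated by $\mathfrak m$ and the $\lambda_k-\lambda_k^0$. Multiplication of sections of line bundles of non-negative degree on $\Pb^1$ is surjective. Together with the claim of Step 1, this gives $\cF^{k+1}=\mathfrak a\cF^k+\cF^{k+2}$ for all $k\geq0$. Hence $\cF^1=\mathfrak a\widehat\cW+\cF^k$ for all $k\ge1$, so $\cF^1=\mathfrak a\widehat\cW$. We conclude that
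\[
\widehat\cW/\mathfrak a\widehat\cW=H^0(\ell,\cO(1))\cong\Cb^2 .
\]
The dual of this quotient is the space of left eigenvectors with eigenvalue $\La_0$. Since $\cW\cong\cW^*$, the space of right eigenvectors is also two-dimensional.

Finally, $\dim\widehat\cW/\cF^2=2+8+2(N-3)=2N+4$. The image of $\mathfrak m\widehat\cW$ in this space is spanned by the products of $N$ coordinates with two sections, so it has dimension at most $2N$. The generalized eigenspace $\widehat\cW/\mathfrak m\widehat\cW$ thus has dimension at least four.
\end{proof}

\subsection{The Hermitian regimes}

\begin{proof}[Proof of Corollary \ref{simple}]
If the family $T(u)$ is diagonalizable, its generalized eigenspaces are eigenspaces. Part (iii) then excludes exceptional solutions, and part (ii) makes every solution and every eigenvalue on $V_s$ simple. The count follows from (i) and the list of sectors.

It remains to prove diagonalizability in the stated regimes. Let $\theta=0$. Since $L$ is symmetric, \eqref{cross} gives $L_{0j}(u)^{t_j}=-\s_0^yL_{0j}(-u)\s_0^y$. Hence $T(u)^t=\pm T(-u)$, which commutes with $T(u)$. For $\tau\in i\Rb$, the weights $w_i(u)$ are real when $u$ and $\eta$ are both real or both imaginary. The shift $\eta\to\eta+1$ only changes the signs of $w_2$ and $w_4$. So for $u$ on a line, $T(u+\frac\eta2)$ is a multiple of a real matrix that commutes with its transpose, and is therefore normal. These commuting normal matrices span the whole family.
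\end{proof}

\subsection{Degenerate values of $\eta$}

One conclusion holds without condition \eqref{ND}.

\begin{Corollary}\label{all}
Let $\eta\notin\Gamma$ and $\sum_j\theta_j=0$, with no other restriction. In type I, every eigenvalue satisfies $\La q=f^+C^{-1}q^{--}+f^-Cq^{++}$ with a nonzero solution $q$ of \eqref{mono} for one of the two triples. In type II, every eigenvalue on $V_s$ satisfies \eqref{TQs} with a nonzero $Q\in\cH_s$.
\end{Corollary}

\begin{proof}
Approximate $(\eta,\theta)$ by parameters to which Theorem \ref{main} applies. The finite-dimensional spaces containing $q$, or $Q$, do not depend on $(\eta,\theta)$. The relation is linear in $q$, so we may normalize $q$ to unit norm and pass to a convergent subsequence.
\end{proof}

\section{Conclusions}

For every length and each of the four closed boundary conditions, the spectrum of the XYZ transfer matrix is governed by the single equation \eqref{Wr}, provided $\eta$ avoids the finite set excluded by \eqref{ND}. Each non-exceptional solution carries one eigenvector in its sector, and its multiplicity is the dimension of the generalized eigenspace. Exceptional solutions occur only for even periodic chains. They carry two eigenvectors and always make the transfer matrix non-diagonalizable. In the Hermitian regimes, therefore, the eigenvalue $\La(u)$ labels the states uniquely, up to the spin-flip doublets of the odd periodic chain. This concerns the whole commuting family; the Hamiltonian alone has further degeneracies.

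Two questions remain open. At the degenerate values of $\eta$ we have shown that a homogeneous $T$--$Q$ relation exists, but we have not determined the multiplicities. We have also not decided whether the homogeneous chain has exceptional solutions at special complex couplings.

\section*{Appendix A: Baxter's vectors}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Lemma \ref{baxter}. The vector $\chi(u)=(\vt_3(u),\vt_2(u))^t$ is even, vanishes nowhere, and satisfies
\[
\chi(u+1)=\s^z\chi(u),\qquad\chi(u+\tau)=e^{-i\pi(u+\tau/2)}\s^x\chi(u).
\]
Baxter's vertex-face identity \cite{Bax73,TF} is
\begin{equation}\label{VF}
R(u)\,\chi(x+u+\eta)\otimes\chi(x)=\frac{\s(u+\eta)}{\s(\eta)}\,\chi(x+u)\otimes\chi(x+\eta).
\end{equation}
To check the normalization, note that $\chi(x)=\s^x(\vt_1,\vt_4)^t(x+\frac12)$, so we may replace $\chi$ by $(\vt_1,\vt_4)^t$. In each of the first two components, the difference of the two sides is a theta function of order two in $x$ for $\Zb+2\tau\Zb$. It vanishes at $x=0$ and $x=-u$, by direct substitution and $\s\propto\vt_1\vt_4$. Since $\eta\notin\Gamma$, these two points do not have the sum required of its zeros, so it vanishes identically. The other two components follow from $x\to x+\tau$.

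For $\ep=\pm1$, identity \eqref{VF} and the evenness of $\chi$ give the first relation below. The second follows from the first and \eqref{cross}:
\begin{align*}
L(u)\,\chi(v+\tfrac{\ep\eta}2)\otimes\chi(u-\ep v)&=\s(u+\tfrac\eta2)\,\chi(v-\tfrac{\ep\eta}2)\otimes\chi(u-\eta-\ep v),\\
\adj_0L(u)\,\chi(v-\tfrac{\ep\eta}2)\otimes\chi(u-\ep v)&=\s(u-\tfrac\eta2)\,\chi(v+\tfrac{\ep\eta}2)\otimes\chi(u+\eta-\ep v).
\end{align*}
Let $v$ be arbitrary for even $N$, and $v=0$ for odd $N$. Put
\[
\psi(u)=\bigotimes_{j=1}^N\chi\big(u-\theta_j+(-1)^jv\big),\qquad h_j=v+(-1)^j\tfrac\eta2 .
\]
In both cases $\chi(h_N)=\chi(h_0)$. Let $\mathbf T=L_{0N}\cdots L_{01}$ be the monodromy matrix. Its factors act on different sites, so $\adj_0\mathbf T=\adj_0L_{01}\cdots\adj_0L_{0N}$. Using the two relations with $\ep=(-1)^{j-1}$ at site $j$, we obtain
\[
\mathbf T\,\chi(h_0)\otimes\psi=f^+\,\chi(h_N)\otimes\psi^{--},\qquad
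\adj_0\mathbf T\,\chi(h_N)\otimes\psi=f^-\,\chi(h_0)\otimes\psi^{++}.
\]
Since $\mathbf T+\adj_0\mathbf T=1\otimes T$, their sum is
\begin{equation}\label{Tpsi}
T\psi=f^+\psi^{--}+f^-\psi^{++}.
\end{equation}
Moreover $\psi(u+1)=U^z\psi(u)$ and $\psi(u+\tau)=e(u)U^x\psi(u)$, so $\psi$ is tempered.

Choose a basis in which all $T(u)$ are upper triangular. Let $Q$ be the last component of $\psi$ that does not vanish identically. By \eqref{Tpsi} it satisfies \eqref{TQs}, with $\La$ the corresponding diagonal entry. This proves the statement for odd $N$.

For even $N$, apply the same argument to the projection of $\psi$ on $V_s$, whose components lie in $\cH_s$. This projection is nonzero for a suitable $v$. Indeed, the arguments $u-\theta_1-v$ and $u-\theta_2+v$ are independent, so the first two factors of $\psi$ can be made proportional to a generic product vector $a\otimes b$. Its four images under $1$ and the $\s^c\otimes\s^c$, $c=x,y,z$, are linearly independent. Hence so are $\psi$, $U^z\psi$, $U^x\psi$ and $U^zU^x\psi$. \qed

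\section*{Appendix B: The second solution}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

We prove Lemma \ref{second}. The function $g=f/(Q^+Q^-)$ is elliptic. We look for $F=P/Q$ with $F^+-F^-=g$.

Since $\eta$ has order greater than $n$ in $\Cb/\Gamma$, the zero set of $Q$ modulo $\Gamma$ splits into maximal strings $z+\eta,\dots,z+k\eta$, with $Q(z)\ne0$ and $Q(z+(k+1)\eta)\ne0$. Fix one string. For $u$ near $z$, let a subscript $j$ on $Q,f,g,\La,\La^{(2)}$ denote evaluation at $u+j\eta$. Define meromorphic germs at $z$ by
\[
F_0=0,\qquad F_{j+1}-F_j=g_{j+1/2},\qquad P_j=F_jQ_j .
\]
The germs $P_{-1}=-f_{-1/2}/Q_0$, $P_0=0$ and $P_1=f_{1/2}/Q_0$ are holomorphic. From \eqref{TQs} we get the first recursion below. Using it twice, together with \eqref{fus}, we get the second:
\begin{align*}
f_{j-1/2}P_{j+1}&=\La_jP_j-f_{j+1/2}P_{j-1},\\
f_{j-3/2}P_{j+1}&=\La^{(2)}_{j-1/2}P_{j-1}-\La_jP_{j-2}.
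\end{align*}
By admissibility, $f_{j-1/2}$ and $f_{j-3/2}$ do not both vanish at $z$. By induction $P_j$ is holomorphic for all $j\ge-1$. In particular $F_{k+1}$ is holomorphic.

Choose a meromorphic function $F$ with $F'$ elliptic and with the following poles. For each string and each $1\le j\le k$, the germ $F(u+j\eta)-F_j(u)$ is holomorphic at $z$, and $F$ has no other poles modulo $\Gamma$. A linear combination of translates of $\s'/\s$ and of its derivatives does this. No condition on the residues is needed, since $F$ may change by constants under the periods.

The germ $F(u+j\eta)-F_j(u)$ is also holomorphic for $j=0$ and $j=k+1$. Hence the elliptic function $F^+-F^--g$ has no poles and is constant. Subtracting a multiple of $u$ from $F$, we make this constant zero.

Then $P=FQ$ is entire, because the $P_j$ are holomorphic. The ratio $P/Q$ changes by constants under the periods, so $P$ has the form \eqref{PQ}. By construction $W_q=f$. Comparing \eqref{TQ} with \eqref{TQs} gives $\La_q=\La$. \qed

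\end{document}
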